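\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PF}{\mathrm{POTL}_F}
\newcommand{\PP}{\mathrm{POTL}_P}
\newcommand{\U}[1]{\mathbin{\mathcal{U}_\chi^{#1}}}
\newcommand{\Sn}[1]{\mathbin{\mathcal{S}_\chi^{#1}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lcall}{\mathbf{call}}
\newcommand{\lret}{\mathbf{ret}}
\newcommand{\lhan}{\mathbf{han}}
\newcommand{\lexc}{\mathbf{exc}}

\begin{document}

\title[Past and Future in POTL]{Past and Future in POTL: Separation and
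First-Order Completeness for Every Operator Precedence Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Temporal Logic, Operator Precedence Languages, First-Order
Completeness, Separation, Past Elimination}

\begin{abstract}
The temporal logic POTL is as expressive as first-order logic (FO) on operator
precedence words, but the known translation nests past and future operators
without bound. We determine how much of this nesting is needed, for every
precedence matrix and, more generally, for every class of finite or infinite
words closed under relabeling. Three cases occur. If chains have bounded nesting,
every FO formula is a Boolean combination of past and future POTL formulas. If
they have unbounded nesting but bounded branching, this fails, but one layer of
past operators over one layer of future operators suffices. In both cases
sentences need future operators only. In the remaining case no bounded number of
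layers suffices, either for POTL or for any other finite set of past and future
modalities definable in monadic second-order logic. The case to which a matrix
belongs is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Temporal specifications are easier to read, and often to verify, when they look
in one direction of time. For Linear Temporal Logic (LTL) this restriction costs
nothing. Kamp~\cite{Kamp} proved that LTL with past operators is equivalent to
first-order logic (FO), and two later theorems sharpen his result. Gabbay, Pnueli,
Shelah and Stavi~\cite{GPSS} showed that future operators suffice for sentences.
Gabbay~\cite{Gabbay} showed that every formula can be \emph{separated}, that is,
written as a Boolean combination of pure past and pure future formulas.

The executions of procedural programs have a context-free structure that LTL does
not see. Nested words record the matching between calls and returns, and the logic
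NWTL is FO-complete for them~\cite{NWTL}. Operator precedence (OP) words, which
come from Floyd's parsing method~\cite{Floyd}, can also relate one event to many,
as happens when an exception terminates several calls. Chiari, Mandrioli and
Pradella introduced the logic POTL and proved it equivalent to FO with one free
variable, first on finite OP words~\cite{CMP19} and then on
$\omega$-words~\cite{CMP22}. Their proof passes through Conditional
XPath~\cite{Marx}, and places no limit on the alternation between past and future
operators. The distinction has practical weight: the probabilistic model checking
algorithm of~\cite{PBC} handles the fragment of POTL without past and hierarchical
operators.

In this paper we find the optimal form of the completeness theorem in this
respect. We call \emph{tense depth} the number of nested layers of pure past or
pure future operators in a formula, so that separated formulas have depth~1. The
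depth needed on a class of words depends on two parameters of the chain relation.
\emph{Nesting} counts chains lying strictly inside one another. \emph{Branching}
is the height of the largest complete binary tree of chains. The outcome is the
following (Theorems~\ref{thm:main-sep} and~\ref{thm:main-fut}).
\begin{center}
\medskip
\begin{tabular}{l|l|l}
class of words & FO sentences & FO formulas $\varphi(x)$\\ \hline
bounded nesting & future operators only & depth 1\\
unbounded nesting, bounded branching & future operators only & depth exactly 2\\
unbounded branching & unbounded depth & unbounded depth
\end{tabular}
\medskip
\end{center}

The first two rows strengthen the theorem of~\cite{CMP19,CMP22} on the classes
concerned. They hold for finite and infinite words, and use none of the eight
hierarchical operators of POTL. The lower bounds show that no redesign of the logic
can do better. The one in the second row holds for arbitrary past and future
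modalities. The one in the third row holds for every finite set of such modalities
definable in monadic second-order logic (MSO).

Section~\ref{sec:op} recalls OP words and defines the two parameters.
Section~\ref{sec:potl} presents POTL and tense depth, with examples and related
work. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:lower}
proves the lower bounds and derives the classification.
Appendix~\ref{app:dec} shows that it is decidable for a given matrix.

\section{Operator Precedence Words}\label{sec:op}

Let $AP$ be a finite set of atomic propositions, and let $\Lambda\subseteq AP$ be a
set of \emph{structural labels} that includes the delimiter $\#$. An
\emph{operator precedence matrix} (OPM) is a partial map
$M\colon\Lambda^2\to\{\lessdot,\doteq,\gtrdot\}$. We write $a\mathrel{\pi}b$ for
$M(a,b)=\pi$, and assume $\#\doteq\#$ and $\#\lessdot a\gtrdot\#$ for $a\neq\#$.

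The positions of a word form a set $\{0,\dots,n+1\}$ or $\mathbb N$. Each position
$i$ carries a set of propositions, exactly one of which, $\lambda(i)$, is
structural. The label $\#$ occurs at $0$, at the last position if there is one, and
nowhere else. We write $i\mathrel{\pi}j$ for $\lambda(i)\mathrel{\pi}\lambda(j)$.
Erasing the non-structural propositions gives the \emph{skeleton} of the word.

A \emph{chain} is a factor $c_0s_0c_1s_1\cdots c_\ell s_\ell c_{\ell+1}$, with
$\ell\ge1$, such that $c_0\lessdot c_1\doteq\cdots\doteq c_\ell\gtrdot c_{\ell+1}$
and, for each $t$, either $s_t$ is empty or $c_ts_tc_{t+1}$ is a chain. The relation
$\chi(i,j)$ holds if the factor from $i$ to $j$ is a chain. We then call $(i,j)$ an
\emph{arc}, and the positions strictly between $i$ and $j$ its \emph{body}. An
\emph{edge} is an arc or a pair $(i,i+1)$. The word is an \emph{OP word} if $M$ is
defined on the labels of every edge. FO and MSO formulas on OP words use $<$, $\chi$
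and the propositions.

We shall use the usual operational description of edges~\cite{LMPP,CMP22}. A stack
initially holds position $0$, and the other positions are read in order. The
position $j$ being read is compared with the top $i$ of the stack:
\begin{itemize}
\item if $i\lessdot j$, then $j$ is pushed;
\item if $i\doteq j$, then $j$ replaces $i$;
\item if $i\gtrdot j$, then $i$ is popped and $j$ is compared with the new top.
\end{itemize}
The edges are exactly the pairs that get compared. In particular, edges do not
cross: an edge with one end in the body of an arc $(i,j)$ has its other end in
$[i,j]$.

An edge $(i,j)$ is a \emph{$d$-edge} if $i\lessdot j$ or $i\doteq j$, and a
\emph{$u$-edge} if $i\gtrdot j$ or $i\doteq j$. Every position has at most one
outgoing $u$-edge. Every position $j>0$ has exactly one incoming $d$-edge, whose
source is the \emph{parent} of $j$. This makes the word into an ordered tree with
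root $0$, the one used in~\cite{CMP19}. We count a node among its own ancestors and
descendants.

\begin{lem}\label{lem:tree}
The following hold in every OP word.
\begin{enumerate}
\item The subtree of $x$ is an interval starting at $x$. The position $R(x)$ just
after it exists iff the path of $u$-edges from $x$ contains a $\gtrdot$-edge, and
it is then the target of the first such edge.
\item A node $h$ has children iff $(h,h+1)$ is a $d$-edge, and then $h+1$ is the
first. A child $c$ of $h$ has a next sibling iff $h\lessdot c$, $R(c)$ exists, and
$h\lessdot R(c)$ or $h\doteq R(c)$. That sibling is $R(c)$.
\item $(i,j)$ is an edge iff either $i$ is the parent of $j$, or $j=R(i)$ and $i$
has no child $c$ with $i\doteq c$.
\item $x$ is an ancestor of $y$ iff $x\le y$ and every $z$ with $x<z\le y$ has its
parent at or after $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the stack slot in which $x$ is placed. It is occupied by $x$ and then by
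the targets of the successive $\doteq$-edges from $x$. It disappears, if ever, when
its occupant takes precedence over the position $y$ being read. Each position read
after $x$ and before $y$ finds its parent in this slot or above it, so by induction
it is a descendant of $x$. The parent of $y$ lies below the slot, and from then on
the stack holds no descendant of $x$. This proves (1) and (4).

If $(h,h+1)$ is not a $d$-edge, then $h$ is popped at once. A child $c$ with
$h\doteq c$ removes $h$ from the stack. If instead $h\lessdot c$, the next position
compared with $h$ is $R(c)$. This proves (2). Item (3) follows from (1), because an
edge that is not a $d$-edge is a $\gtrdot$-edge.
\end{proof}

An arc $(i',j')$ is \emph{strictly inside} $(i,j)$ if $i<i'$ and $j'<j$. Two arcs
are \emph{disjoint} if the closed intervals they span are disjoint.

\begin{defi}
Every arc has \emph{nesting} at least $1$ and \emph{branching} at least $0$. It has
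nesting at least $s+1$ if some arc strictly inside it has nesting at least $s$. It
has branching at least $s+1$ if two disjoint arcs strictly inside it have branching
at least $s$. A class $\W$ of OP words over one matrix has \emph{bounded nesting}
(resp.\ \emph{bounded branching}) if that parameter is bounded over all arcs of all
its words.
\end{defi}

Bounded nesting implies bounded branching. To relate branching to the tree, define
the \emph{rank} of a node as follows. Every node has rank at least $0$, and $x$ has
rank at least $s+1$ if some descendant of $x$ has two children of rank at least $s$.

\begin{lem}\label{lem:rank}
If $x$ has rank at least $2s+1$, then some arc of branching at least $s$ has both
ends in the subtree of $x$. Hence ranks are bounded on every class of bounded
branching.
\end{lem}
\begin{proof}
We use induction on $s$. Some descendant $h$ of $x$ has children $c<c'$ of rank at
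least $2s$. Then $(h,c')$ is an arc whose body contains the subtree of $c$. This
suffices for $s=0$. If $s>0$, the subtree of $c$ contains two siblings of rank at
least $2s-1$. Their subtrees are disjoint intervals, and each contains an arc of
branching at least $s-1$.
\end{proof}

\section{POTL and Tense Depth}\label{sec:potl}

POTL formulas are built from $AP$ with Boolean connectives and temporal operators.
For $t\in\{d,u\}$, at a position $i$:
\begin{itemize}
\item $\bigcirc^t\varphi$ holds iff $(i,i+1)$ is a $t$-edge and $\varphi$ holds at
$i+1$;
\item $\chi_F^t\varphi$ holds iff $\varphi$ holds at some $j$ such that $(i,j)$ is
both an arc and a $t$-edge;
\item $\varphi\U{t}\psi$ holds iff there is a path $i=i_0<\dots<i_e$ of $t$-edges,
$e\geq0$, with $\psi$ true at $i_e$ and $\varphi$ true at $i_0,\dots,i_{e-1}$.
\end{itemize}
The past operators $\circleddash^t$, $\chi_P^t$ and $\Sn{t}$ follow the same edges
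backwards. By the expansion laws of~\cite{CMP22}, this agrees with the definition
through summary paths. We write $\PF$ for the fragment that uses only
$\bigcirc^t,\chi_F^t,\U{t}$, and $\PP$ for its past counterpart.

POTL also has eight \emph{hierarchical} operators, which move among arcs that share
an end. We need only two facts about them: they are FO-definable, and each inspects
its arguments on one side of the current position. The next definition covers them
and much else.

\begin{defi}
A \emph{modality} of arity $r$ maps a skeleton and sets of positions
$X_1,\dots,X_r$ to a set of positions. It is a \emph{future} (resp.\ \emph{past})
modality if membership of $x$ in the result is unaffected by changing the $X_l$ at
positions before (resp.\ after) $x$. It is \emph{MSO-definable} if it is given by an
MSO formula $\mu(x,X_1,\dots,X_r)$ over skeletons.
\end{defi}

Note that a future modality may inspect the whole skeleton, including its past.

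\begin{defi}
Let $\B$ be a set of future and past modalities. A formula over $\B$ is \emph{pure}
if its modalities are all future or all past. Propositional formulas have
\emph{tense depth} $0$. A formula has tense depth at most $m+1$ if it is a Boolean
combination of pure formulas in which formulas of tense depth at most $m$ have been
substituted for propositions. Formulas of tense depth at most $1$ are
\emph{separated}.
\end{defi}

Two formulas are \emph{equivalent on} $\W$ if they agree at all positions of all
words of $\W$. Sentences are compared with temporal formulas at position $0$. For
the lower bounds we need to be able to vary one proposition. We say that $\W$ is
\emph{closed under relabeling} if there is a non-structural proposition $p$ such
that $\W$ is closed under arbitrary changes of $p$ at non-delimiter positions. This
holds for the class of all finite, or all infinite, OP words over a matrix as soon
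as $AP\ne\Lambda$.

\subsection{Motivating Examples}\label{sec:ex}

The matrix $M_\lcall$ of~\cite{CMP19} models calls, returns, handlers and
exceptions:
\[
\begin{array}{r|cccc}
 &\lcall&\lret&\lhan&\lexc\\ \hline
\lcall&\lessdot&\doteq&\lessdot&\gtrdot\\
\lret&\gtrdot&\gtrdot&\gtrdot&\gtrdot\\
\lhan&\lessdot&\gtrdot&\lessdot&\doteq\\
\lexc&\gtrdot&\gtrdot&\gtrdot&\gtrdot
\end{array}
\]
All three cases of the classification occur among its restrictions.

\noindent\textbf{Calls and exceptions.} Keep only $\lcall$ and $\lexc$. The stack is
unbounded. However, an arc starts at $0$ or at a call, and in the second case it
ends just after the run of consecutive calls in which it starts. So nesting is at
most $2$.

\noindent\textbf{Linear recursion.} Keep only $\lcall$ and $\lret$, and leave the
entry $(\lret,\lcall)$ undefined. Calls now precede returns, and every arc spans the
point where the calls end. Nesting is unbounded, but no two arcs are disjoint.

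\noindent\textbf{General recursion.} Let $w_0=\lcall\,\lret$ and
$w_{s+1}=\lcall\,w_s\,w_s\,\lret$. The outer arc of $w_{s+1}$ has branching at least
$s$. So $M_\lcall$ has unbounded branching, even without exceptions.

\subsection{Comparison with the state of the art}

Several negative results are known for logics that look in a single direction. The
future fragment of NWTL misses some FO sentences~\cite{NWTL}. So does the forward
fragment of Conditional XPath on ordered trees, as shown by Benedikt and
Ley~\cite{BL}. Rabinovich and Maoz~\cite{RM} proved that CTL$^*$ has no finite base
of modalities. Boja\'nczyk, Straubing and Walukiewicz~\cite{BSW} proved this for FO
and other logics on forests, with arbitrary regular operators that inspect the
subtree of a node.

Theorem~\ref{thm:lb} differs from these results in three ways. Its modalities may
look upwards as well as downwards in the tree. Past and future may alternate any
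fixed number of times. Finally, it holds on every class of unbounded branching,
which is exactly the range in which it can hold. Its proof uses the finite number of
types available to a finite set of modalities, in the spirit of~\cite{BSW}, together
with a form of pointer chasing, a standard hard problem for protocols with few
rounds~\cite{NW}.

The upper bounds use the composition method along a path, as in Hafer and
Thomas~\cite{HT}, and induction on the Strahler number, which is our rank
(see~\cite{ELS}). The two dividing lines correspond to classical ones for grammars:
self-embedding~\cite{Chomsky} and expansiveness~\cite{GS}.

\section{First-Order Completeness with Few Alternations}\label{sec:upper}

Throughout this section $\W$ is any class of finite or infinite OP words. We rely on
the following theorem on ordinary words. The \emph{strict until} of $\varphi$ and
$\psi$ holds at $i$ if $\psi$ holds at some $j>i$ and $\varphi$ holds strictly
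between $i$ and $j$.

\begin{thm}[\cite{Kamp,GPSS}; see also \cite{DG}]\label{thm:gpss}
For every FO sentence on words over a finite alphabet there is a formula, built from
letters with Boolean connectives and strict until, that holds at the first position
of exactly the nonempty finite or infinite words satisfying the sentence.
\end{thm}

We view trees and forests as structures with the order $<$, the ancestor relation
and the propositions. By Lemma~\ref{lem:tree}(3), every FO formula on an OP word can
be rewritten as one on its tree. The \emph{$k$-type} of a structure is the set of FO
sentences of quantifier rank at most $k$ that it satisfies. There are finitely many
$k$-types, and each is defined by a sentence.

Let $h_0,h_1,\dots$ be a finite or infinite path that starts at the root of a tree.
The \emph{letter} of $h_i$ consists of the propositions true at $h_i$, a flag telling
whether $h_i$ is last, and the $k$-types of two forests. These are formed by the
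subtrees of the children of $h_i$ before $h_{i+1}$, and after $h_{i+1}$. If $h_i$ is
last, all its children go into the first forest.

\begin{lem}\label{lem:comp}
\begin{enumerate}
\item The $k$-type of a forest is determined by the $k$-type of the word that lists
the $k$-types of its trees.
\item The $k$-type of a tree is determined by the $k$-type of the word of letters of
any path from its root. If the path is finite, the latter also determines which
formulas $\varphi(x)$ of quantifier rank at most $k$ hold at its last node.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases the structure is partitioned into blocks indexed by the positions of
the word. A block has one part in (1), and three in (2): the node $h_i$ and its two
forests. The relations between elements of different parts depend only on the order
of their indices and on which parts they are.

In the $k$-round Ehrenfeucht--Fra\"iss\'e game, Duplicator first answers the index of
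Spoiler's move by her strategy on the words. This gives a block with the same
letter. She then answers inside the corresponding part, by a strategy witnessing the
equality of types. The flag ensures that last nodes are matched with each other.
\end{proof}

\subsection{Reading Sequences of Positions}

Let $\X^t\varphi:=\bigcirc^t\varphi\lor\chi_F^t\varphi$. For
$\pi\in\{\doteq,\gtrdot\}$ let
\[
\langle\pi\rangle\varphi:=\bigvee_{a,b\in\Lambda,\ a\mathrel{\pi}b}
\bigl(a\land\X^u(b\land\varphi)\bigr).
\]
This says that the outgoing $u$-edge is a $\pi$-edge and leads to a position
satisfying $\varphi$. The \emph{orbit} of $x$ is the finite or infinite sequence
$x,R(x),R(R(x)),\dots$. The subtrees of its elements partition the suffix starting
at $x$.

\begin{lem}\label{lem:seq}
Label each position with the truth values of finitely many $\PF$ formulas, and let
$\psi$ be an FO sentence on words over these labels. There are $\PF$ formulas that
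hold at $x$ iff $\psi$ is true in, respectively,
\begin{enumerate}
\item the orbit of $x$;
\item the sequence of right siblings of $x$, assuming that the parent of $x$ has a
given structural label $a$;
\item the sequence of children of $x$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:tree}(1), the elements of the orbit after $x$ are the targets of
the $\gtrdot$-edges on the path of $u$-edges from $x$. So the strict until of
$\alpha$ and $\beta$ along the orbit is expressed by
\[
\bigl(\langle\doteq\rangle\top\lor\langle\gtrdot\rangle\alpha\bigr)
\U{u}\bigl(\langle\gtrdot\rangle\beta\bigr),
\]
and (1) follows from Theorem~\ref{thm:gpss}.

Include the structural labels in the labeling. By Lemma~\ref{lem:tree}(2), $x$ and
its right siblings form a prefix of the orbit of $x$. This prefix continues from $c$
to the next element $c'$ iff $a\lessdot\lambda(c)$ and
$M(a,\lambda(c'))\in\{\lessdot,\doteq\}$. It is thus FO-definable in the orbit, and
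relativizing $\psi$ reduces (2) to (1).

In the same way we obtain a formula $\psi_a$ that evaluates $\psi$ on a node
together with its right siblings. Then (3) is expressed by
$\bigvee_a(a\land\bigcirc^d\psi_a)$, to which we add the disjunct
$\neg\bigcirc^d\top$ if the empty word satisfies $\psi$.
\end{proof}

\subsection{Subtrees, Suffixes and Prefixes}

\begin{lem}\label{lem:subtree}
For all $k$, $s$ and every $k$-type $\tau$, there is a $\PF$ formula
$\theta^s_\tau$ that holds at $x$ iff $x$ has rank at most $s$ and its subtree has
type $\tau$.
\end{lem}
\begin{proof}
First, ``rank at least $s$'' is defined by a $\PF$ formula $\rk_s$. Take
$\rk_0:=\top$ and $\rk_{s+1}:=\top\U{d}\delta$, where $\delta$ is given by
Lemma~\ref{lem:seq}(3) and says that two children satisfy $\rk_s$.

We proceed by induction on $s$, starting from $\theta^{-1}_\tau:=\bot$. Let $x$ have
rank exactly $s$. The descendants of $x$ that satisfy $\rk_s$ are closed under
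taking ancestors up to $x$, and no two of them are siblings. So they form a finite
or infinite path from $x$, which we call the \emph{spine}.

Let $h$ be on the spine. Its children off the spine have rank less than $s$, so the
types of their subtrees are given by the formulas $\theta^{s-1}_{\tau'}$. By
Lemma~\ref{lem:comp}(1), each of the two forest types in the letter of $h$ is an FO
property of the sequence of children of $h$, labeled with these formulas and with
$\rk_s$. By Lemma~\ref{lem:seq}(3), the letter of $h$ is therefore defined by $\PF$
formulas.

By Lemma~\ref{lem:comp}(2), having type $\tau$ is an FO property of the word of
letters of the spine. At the nodes of the spine, the strict until of $\alpha$ and
$\beta$ along the spine is expressed by
\[
\X^d\bigl((\rk_s\land\alpha)\U{d}(\rk_s\land\beta)\bigr).
\]
Theorem~\ref{thm:gpss} now gives a $\PF$ formula $\sigma_\tau$ that is correct at
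all nodes of rank exactly $s$. Put
$\theta^s_\tau:=\theta^{s-1}_\tau\lor(\rk_s\land\neg\rk_{s+1}\land\sigma_\tau)$.
\end{proof}

Write $w_{\ge x}$ and $w_{\le x}$ for the substructures of $w$ induced by the
positions $\ge x$ and $\le x$. Both include the restriction of $\chi$.

\begin{prop}\label{prop:sides}
Let $\W$ have bounded branching and let $\psi$ be an FO sentence. There are formulas
$\alpha\in\PF$ and $\beta\in\PP$ such that, for all $w\in\W$ and all $x$,
\[
(w,x)\models\alpha\iff w_{\ge x}\models\psi,\qquad
(w,x)\models\beta\iff w_{\le x}\models\psi.
\]
\end{prop}
\begin{proof}
The suffix $w_{\ge x}$ is the forest of the subtrees along the orbit of $x$. By
Lemma~\ref{lem:tree}(3), $\psi$ can be rewritten as a sentence on this forest, say
of quantifier rank $k$. By Lemmas~\ref{lem:rank} and~\ref{lem:subtree}, the
$k$-types of all subtrees of words of $\W$ are defined by $\PF$ formulas.
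Lemmas~\ref{lem:comp}(1) and~\ref{lem:seq}(1) then give $\alpha$.

For $\beta$, let $w'$ be the prefix of $w$ up to $x$ followed by $\#$, or $w$ itself
if $x$ is its last position. This is a finite OP word with $w'_{\le x}=w_{\le x}$. An
arc of $w'$ that is strictly inside another one is an arc of $w$, so the words $w'$
have bounded branching.

The definition of a chain is symmetric. Hence the mirror image of $w'$ is an OP word
for the matrix obtained by transposing $M$ and exchanging $\lessdot$ with $\gtrdot$.
Mirroring preserves branching, exchanges $d$-edges with $u$-edges, and exchanges
$\PF$ with $\PP$. Apply the first part to the mirror images and to the mirror of
$\psi$, and mirror the resulting formula. We obtain $\beta\in\PP$ that is correct at
$x$ in $w'$. Its truth at $x$ depends only on $w'_{\le x}$, so it is correct in $w$
too.
\end{proof}

\begin{thm}\label{thm:two}
Let $\W$ have bounded branching. Every FO sentence is equivalent on $\W$ to a $\PF$
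formula. Every FO formula $\varphi(x)$ is equivalent on $\W$ to a $\PP$ formula in
which $\PF$ formulas have been substituted for propositions.
\end{thm}
\begin{proof}
The first claim is Proposition~\ref{prop:sides} at $x=0$.

For the second, rewrite $\varphi$ over the tree, and let $k$ be its quantifier rank.
By Lemmas~\ref{lem:rank}, \ref{lem:comp}(1), \ref{lem:seq} and~\ref{lem:subtree},
there are $\PF$ formulas that give, at each position $y$:
\begin{itemize}
\item the $k$-type of the forest of subtrees of the children of $y$;
\item for each $a\in\Lambda$, the $k$-type of the forest of subtrees of the right
siblings of $y$, assuming that the parent of $y$ has label $a$.
\end{itemize}
Expand each word with fresh propositions that record the truth of these formulas.

Let $0=h_0,\dots,h_e=x$ be the path from the root to $x$. By
Lemma~\ref{lem:tree}(4), this path and the ancestor relation are FO-definable in
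$w_{\le x}$. For $i<e$, the first forest in the letter of $h_i$ consists of the
positions strictly between $h_i$ and $h_{i+1}$, so its type is definable by
relativization. The type of the second forest is recorded at $h_{i+1}$, under
$a=\lambda(h_i)$. The forest type in the letter of $x$ is recorded at $x$.

The word of letters is thus FO-definable in the expanded prefix. By
Lemma~\ref{lem:comp}(2), $\varphi(x)$ is equivalent to an FO sentence on that
prefix. The expansion does not change the arcs, so Proposition~\ref{prop:sides}
turns this sentence into a $\PP$ formula. It remains to replace the fresh
propositions by their definitions.
\end{proof}

\subsection{Separation}

\begin{lem}\label{lem:flatten}
If $\W$ has bounded nesting, then $\chi$ is FO-definable on $\W$ from $<$ and the
structural labels.
\end{lem}
\begin{proof}
Fix $i<j$, and call the positions strictly between them \emph{inner}. We claim that
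$(i,j)$ is an edge iff every inner $z$ satisfies both of the following:
\begin{enumerate}
\item[(L)] $z$ has a $d$-edge from an inner position, or $i\lessdot z$;
\item[(R)] $z$ has a $u$-edge to an inner position, or $z\gtrdot j$.
\end{enumerate}
If $(i,j)$ is an edge, then $i$ stays on the stack while the inner positions are
read, which gives (L). All inner positions have left the stack by the time $j$ is
compared with $i$, which gives (R). Conversely, (L) shows by induction that no inner
position removes $i$ from the stack. When $j$ is read, the positions above $i$ have
no $u$-edge to an inner position. By (R) they are all popped, and $j$ is compared
with $i$.

Let $E_0(i,j)$ say that $j=i+1$. Let $E_{s+1}(i,j)$ say that $i<j$ and that every
inner $z$ satisfies (L) and (R), with $E_s$ in place of the edge relation. Conditions
(L) and (R) are monotone in that relation, so by induction each $E_s$ contains only
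edges. An arc between inner positions is strictly inside $(i,j)$. So, again by
induction, $E_s$ contains all consecutive pairs and all arcs of nesting at most $s$.
For large $s$, the formula $E_s(i,j)\land j\ne i+1$ defines $\chi$ on $\W$.
\end{proof}

\begin{thm}\label{thm:one}
If $\W$ has bounded nesting, every FO formula $\varphi(x)$ is equivalent on $\W$ to a
Boolean combination of $\PF$ and $\PP$ formulas.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:flatten} we may assume that $\varphi$ does not mention $\chi$.
Without $\chi$, the $k$-types of $w_{\le x}$ and $w_{\ge x}$ determine the formulas
of quantifier rank at most $k$ that hold at $x$, because Duplicator can play
separately on the two sides of $x$. So $\varphi$ is a Boolean combination of
sentences on $w_{\le x}$ and on $w_{\ge x}$. Apply Proposition~\ref{prop:sides}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $\W$ is closed under relabeling by $p$.

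\subsection{Unbounded Nesting}

\begin{prop}\label{prop:nosep}
If $\W$ has unbounded nesting, the formula
\[
\varphi(x):=\exists y\,\exists z\,
\bigl(y<x<z\land\chi(y,z)\land p(y)\land p(z)\bigr)
\]
is not equivalent on $\W$ to a separated formula over any set of future and past
modalities.
\end{prop}
\begin{proof}
Suppose it is a Boolean combination of $e$ pure formulas, and let $n>e$. Take a word
with arcs $(i_1,j_1),\dots,(i_{2n},j_{2n})$, each strictly inside the previous one,
and let $x$ be in the body of the last. If $s\ne t$ are even, then $(i_s,j_t)$ is not
an arc, because it would cross the arc with index $\min(s,t)+1$.

For $A,B\subseteq\{2,4,\dots,2n\}$, let $p$ hold exactly at the $i_s$ with $s\in A$
and the $j_t$ with $t\in B$. Then $\varphi(x)$ holds iff $A\cap B\ne\emptyset$. At
$x$, the pure past formulas depend only on $A$, and the pure future ones only on $B$.
Since $2^n>2^e$, two sets $A\ne A'$ give the same values to all the past formulas.
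Taking $B=\{s\}$, with $s$ in exactly one of $A$ and $A'$, yields a contradiction.
\end{proof}

\subsection{Unbounded Branching}

We now assume that $\W$ has unbounded branching. Fix $m\geq1$ and a finite set $\B$
of MSO-definable future and past modalities. We may assume that $\B$ contains the
constant modality $\top$, which is both future and past, and that all its modalities
have the same arity $r_0$. Let $q$ bound their quantifier ranks.

Given a skeleton, sets $\bar X=X_1,\dots,X_{r_0}$ and an arc $(i,j)$, consider the
structure induced on the body of the arc. Expand it with $\bar X$ and with the unary
predicates $\chi(i,\cdot)$ and $\chi(\cdot,j)$. We call its MSO type of rank $q$ the
\emph{type of the arc under} $\bar X$. The number $N$ of possible types depends only
on $\B$ and $\Lambda$.

\begin{lem}\label{lem:replace}
Let $g_1,\dots,g_e$ be disjoint arcs of a skeleton. Suppose that $\bar X$ and
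$\bar X'$ agree outside their bodies, and give each $g_l$ the same type. Then every
modality of $\B$ has the same value on $\bar X$ and $\bar X'$ at each position outside
these bodies. Moreover, an arc that has all the $g_l$ strictly inside it has the same
type under $\bar X$ and $\bar X'$.
\end{lem}
\begin{proof}
Changing one body at a time, we may assume $e=1$. In the MSO game, Duplicator plays
identically outside the body and follows her winning strategy inside it. The order
between an inside and an outside position depends only on the latter. As edges do
not cross, $\chi$ relates them only if the outside position is an end of $g_1$, and
this is recorded by the two extra predicates.
\end{proof}

\subsubsection{The hard sentence}

Fix $n$ with $2^n>N$, and let $V=\{0,1\}^n$. For a parameter $H\ge1$ we define
ordered trees called \emph{gadgets}. Each has a \emph{level} and a \emph{value} in
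$V$.
\begin{itemize}
\item A gadget of level $0$ is a single node carrying an arbitrary value. It is
\emph{complete}.
\item A gadget of level $j+1$ and \emph{height} $h\in\{1,\dots,H\}$ has $3n$ children
\[
A_1,C_1,B_1,\ \dots,\ A_n,C_n,B_n,
\]
in this order. The $A_r$ and $B_r$ are complete gadgets of level $j$. The $C_r$ have
level $j+1$ and height $h-1$ if $h>1$, and are complete gadgets of level $j$ if
$h=1$. The gadget is \emph{complete} if $h=H$.
\end{itemize}
The \emph{pointer} $f(C_r)$ is the least index at which $\val(A_r)$ or $\val(B_r)$ has
a $1$, or $1$ if there is none. The value of a gadget $g$ of positive level is defined
by
\begin{equation}\label{eq:val}
\val(g)[r]=\val(C_r)\bigl[f(C_r)\bigr]\qquad(1\le r\le n).
\end{equation}
The pointer can be set from either side of $C_r$. This will let us set it from the
side that the current layer of modalities cannot see from within $C_r$.

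We represent a complete gadget of level $2m$ by arcs, identifying each subgadget with
its arc. The \emph{kind} of a gadget is its level if that is positive, and its value
otherwise. Number the kinds $2,\dots,L-1$, where $L=2^n+2m+2$.

To place a gadget in an arc $\alpha^-$ of sufficiently large branching, pass $L$
times to an arc strictly inside the current one, lowering the branching bound by one
each time. The arc reached represents the gadget. Pass inwards $L$ more times to
reach an arc $\alpha^+$. If the gadget has children, choose $3n$ disjoint arcs of
large branching strictly inside $\alpha^+$, and place the children in them, in order.
Since $\W$ has unbounded branching, this is possible for every $H$. The ends of the
gadgets are at distance at least $L$ from each other and from the delimiters.

For each gadget $(i,i')$ of kind $e$, make $p$ true at $i,\dots,i+e-1$ and at $i'$.
Make it false everywhere else. The resulting word is in $\W$. Changing the value of a
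gadget of level $0$ changes the word only in the body of that gadget.

\begin{lem}\label{lem:sentence}
There is an FO sentence $\Phi$, depending only on $n$ and $m$, that holds in such a
word iff the first bit of the value of the outermost gadget is $1$.
\end{lem}
\begin{proof}
The left ends of gadgets are the starts of the maximal runs of $p$ of length at least
$2$, and this length gives the kind. The right ends are the isolated occurrences of
$p$. An arc starting at the left end of a gadget $(i,i')$ ends within the span of
$\alpha^-$ and outside the body of $\alpha^+$, because edges do not cross. The only
right end of a gadget in that region is $i'$. So $\chi$ matches each left end with
its own right end and no other. Hence the tree of gadgets is FO-definable, and so is
the place of a gadget among its $3n$ siblings.

We show by induction on $j$ that the bits of the gadgets of level $j$ are
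FO-definable, independently of $H$. This is clear for $j=0$. Let $g$ have level
$j+1$. Unfolding~\eqref{eq:val}, we have $\val(g)[r]=1$ iff there is a gadget $g'$ of
level $j$ below $g$ such that the path $g=g_0,g_1,\dots,g_e=g'$ satisfies:
\begin{itemize}
\item $g_0,\dots,g_{e-1}$ have level $j+1$, and $g_1$ is the child $C_r$ of $g$;
\item for $1\le t<e$, the gadget $g_{t+1}$ is the child $C_{f(g_t)}$ of $g_t$;
\item $\val(g')[f(g')]=1$.
\end{itemize}
The path is determined by its ends, and each pointer is computed from two gadgets of
level $j$. So this condition is first-order.
\end{proof}

\subsubsection{Indistinguishability}

Let $\varphi$ be a formula over $\B$ of tense depth at most $m$. List its subformulas
that begin with a modality, layer by layer from the innermost. Within each layer,
put the future ones before the past ones, and subformulas before the formulas
containing them. This gives $2m$ consecutive \emph{blocks}, each of a single tense.
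The arguments of each listed formula are Boolean combinations of propositions and
earlier formulas of the list. Padding with $\top$, we may assume that every block
has exactly $H\geq1$ formulas. For this $H$, fix a word of $\W$ in which a complete
gadget of level $2m$ has been placed.

A \emph{filling} of a gadget assigns values to the gadgets of level $0$ in it. A
filling of the outermost gadget is called \emph{global}, and determines a word of
$\W$. Let $\G_j$ be the set of complete gadgets of level $j$. They are pairwise
disjoint, and together they contain all gadgets of level $0$.

A \emph{box of level $j$} specifies, for each $g\in\G_j$ and each $v\in V$, one
filling of $g$ with value $v$. Its members are the global fillings obtained by
choosing one of these independently for each $g\in\G_j$. The box is \emph{flat} if the
following holds, as we range over its members, for every formula $\psi$ of the first
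$j$ blocks:
\begin{quote}
in the body of a gadget $g\in\G_j$, the truth of $\psi$ at each position depends only
on the filling of $g$; outside these bodies it is constant.
\end{quote}
Atomic propositions always have this property.

\begin{lem}\label{lem:step}
If there is a flat box of level $j<2m$, there is one of level $j+1$.
\end{lem}
\begin{proof}
Let $\theta_1,\dots,\theta_H$ be block $j+1$. We assume that it is a future block.
For a past block, exchange left with right and the $A_r$ with the $B_r$ in what
follows.

Call the elements of $\G_j$ \emph{cells}. We use only members of the given box, so a
filling amounts to an assignment of values to cells. A \emph{node} is a gadget of
level $j+1$ or one of its children $C_r$. Nodes that are cells are given height $0$.
For a global filling $c$, let $\tp_u(g,c)$ be the type of the node $g$ under the
arguments of $\theta_u$, evaluated in the word given by $c$. Write $c[g{:}\alpha]$ for
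the result of replacing the filling of $g$ in $c$ by $\alpha$.

A set $S$ of fillings of $g$ is \emph{$h$-uniform for $c$} if, for each $u\le h$, the
type $\tp_u(g,c[g{:}\alpha])$ is the same for all $\alpha\in S$.

By flatness, and by induction on $u$, the truth of $\theta_u$ at a position does not
depend on the cells lying entirely to its left. This is where we use that the block
is future. Consequently,
\begin{equation}\label{eq:right}
\text{whether $S$ is $h$-uniform for $c$ depends only on the part of $c$ to the right
of $g$.}
\end{equation}

\smallskip
\noindent\textbf{Claim 1.} \emph{Let $g_1,\dots,g_e$ be disjoint nodes. For each $l$,
let $S_l$ be a set of fillings of $g_l$ that is $h$-uniform for $c$ and contains the
filling of $g_l$ in $c$. Choose $\alpha_l\in S_l$, and put $c_l=c[g_l{:}\alpha_l]$ and
$c'=c[g_1{:}\alpha_1]\cdots[g_e{:}\alpha_e]$. Then for every $u\le h$:}
\begin{enumerate}
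\item[(a)] \emph{the arguments of $\theta_u$ agree under $c'$ and $c$ outside the
bodies of the $g_l$, and $\tp_u(g_l,c')=\tp_u(g_l,c)$ for all $l$;}
\item[(b)] \emph{$\theta_u$ agrees under $c'$ and $c$ outside these bodies, and under
$c'$ and $c_l$ in the body of $g_l$.}
\end{enumerate}

We use induction on $u$, for all choices of the $\alpha_l$ at once. The agreements in
(b) hold for propositions and for the first $j$ blocks by flatness, and for
$\theta_1,\dots,\theta_{u-1}$ by induction. So they hold for the arguments of
$\theta_u$. Therefore $\tp_u(g_l,c')=\tp_u(g_l,c_l)$, which equals $\tp_u(g_l,c)$ by
uniformity. This proves (a), and Lemma~\ref{lem:replace} gives the first half of (b).

The filling $c_l$ is itself of the form $c'$. So the arguments of $\theta_u$ agree
under $c'$ and $c_l$ outside the bodies of the $g_{l'}$ with $l'\ne l$, and both give
each such $g_{l'}$ the type $\tp_u(g_{l'},c)$. Lemma~\ref{lem:replace}, applied to
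these arcs, gives the second half of (b).

\smallskip
\noindent\textbf{Claim 2.} \emph{For every node $g$ of height $h$ and every $c$, some
set of fillings of $g$ is $h$-uniform for $c$ and contains exactly one filling of
each value.}

For $h=0$, take the fillings specified by the box. Let $g$ have height $h+1$. We
modify $c$ inside $g$, from right to left. First give every $B_r$ the value zero.
Then, for $r=n,n-1,\dots,1$, do the following.

By induction, $C_r$ has a set of $2^n$ fillings with distinct values that is
$h$-uniform for the current global filling. Since $2^n>N$, two of them also give
$C_r$ the same type $\tp_{h+1}$. These two form an $(h+1)$-uniform set. Their values
differ at some index $f_r$. Name them $\alpha_r^0$ and $\alpha_r^1$, so that the value
of $\alpha_r^b$ has bit $b$ at that index. Fill $C_r$ with $\alpha_r^0$, and give
$A_r$ the value whose only $1$ is at index $f_r$.

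Let $c^0$ be the global filling obtained at the end. After $C_r$ has been treated,
nothing to its right is changed. So by~\eqref{eq:right}, each set
$\{\alpha_r^0,\alpha_r^1\}$ is $(h+1)$-uniform for $c^0$.

For $v\in V$, let $c^v$ be obtained from $c^0$ by filling each $C_r$ with
$\alpha_r^{v[r]}$. By~\eqref{eq:val}, $g$ has value $v$ under $c^v$. By Claim 1(a) and
the last part of Lemma~\ref{lem:replace}, we have $\tp_u(g,c^v)=\tp_u(g,c^0)$ for all
$u\le h+1$. The $c^v$ agree with $c$ outside $g$, so their restrictions to $g$ form
the required set.

\smallskip
To conclude, start from any member of the given box, and treat the gadgets of
$\G_{j+1}$ from right to left. For each of them, take the $H$-uniform set given by
Claim 2, and fill the gadget with one of its elements. By~\eqref{eq:right}, all these
sets are $H$-uniform for the final filling. They define a box of level $j+1$. The
flatness condition holds for $\theta_1,\dots,\theta_H$ by Claim 1(b). It holds for the
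earlier blocks because the new box is contained in the old one, and each cell lies
within a gadget of $\G_{j+1}$.
\end{proof}

\begin{thm}\label{thm:lb}
Let $\W$ be closed under relabeling and have unbounded branching. For every finite
set $\B$ of MSO-definable future and past modalities and every $m$, some FO sentence
is not equivalent on $\W$ to any formula over $\B$ of tense depth at most $m$.
\end{thm}
\begin{proof}
Take the sentence $\Phi$ of Lemma~\ref{lem:sentence}, which does not depend on $H$.
Let $\varphi$ have tense depth at most $m$, and choose $H$ and a word as above. The
box of level $0$ is trivially flat, so Lemma~\ref{lem:step} gives a flat box of level
$2m$. Position $0$ is outside the outermost gadget, so $\varphi$ has the same truth
value there in all members of this box. The outermost gadget takes every value, so
$\Phi$ is true in some members and false in others.
\end{proof}

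\subsection{The Classification}

\begin{thm}\label{thm:main-sep}
For a class $\W$ of finite or infinite OP words closed under relabeling, the
following are equivalent:
\begin{enumerate}
\item $\W$ has bounded nesting;
\item every FO formula $\varphi(x)$ is equivalent on $\W$ to a Boolean combination of
$\PF$ and $\PP$ formulas;
\item every FO formula $\varphi(x)$ is equivalent on $\W$ to a separated formula over
some set of future and past modalities.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:one} gives $(1)\Rightarrow(2)$, the implication $(2)\Rightarrow(3)$
is trivial, and Proposition~\ref{prop:nosep} gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{thm}\label{thm:main-fut}
For a class $\W$ of finite or infinite OP words closed under relabeling, the
following are equivalent:
\begin{enumerate}
\item $\W$ has bounded branching;
\item every FO sentence is equivalent on $\W$ to a $\PF$ formula;
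\item every FO formula $\varphi(x)$ is equivalent on $\W$ to a POTL formula of tense
depth at most $2$;
\item for some $m$ and some finite set $\B$ of MSO-definable future and past
modalities, every FO sentence is equivalent on $\W$ to a formula over $\B$ of tense
depth at most $m$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:two}, (1) implies (2) and (3). Each of these implies (4), with
the operators of POTL as $\B$. Theorem~\ref{thm:lb} gives $(4)\Rightarrow(1)$.
\end{proof}

\begin{cor}\label{cor:tri}
Let $AP\ne\Lambda$, and consider all finite, or all infinite, OP words over an OPM
$M$. The least $m\geq1$ such that the POTL formulas of tense depth at most $m$ are
FO-complete is $1$, is $2$, or does not exist. One can decide from $M$ which case
holds.
\end{cor}

The decision procedure is in Appendix~\ref{app:dec}. The three matrices of
Section~\ref{sec:ex} realize the three cases. In particular, over $M_\lcall$ the
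future fragment of POTL is incomplete for sentences, and remains so after adding any
finite set of MSO-definable future modalities.

\begin{rem}
The finiteness of $\B$ in Theorem~\ref{thm:lb} cannot be dropped. On every class of
words, the forest types recorded in the proof of Theorem~\ref{thm:two} are
FO-definable future properties, and the final sentence on the prefix is an
FO-definable past modality. So tense depth $2$ always suffices when all FO-definable
future and past modalities are available.
\end{rem}

\section{Conclusions}

We have determined when the equivalence between POTL and FO can be given the sharper
forms known for LTL. Separation holds exactly for bounded nesting, and past operators
can be eliminated from sentences exactly for bounded branching. Beyond that point,
every FO-complete logic with finitely many MSO-definable past and future modalities
must alternate between them without bound.

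We have not tried to control formula size, and the cost of passing from POTL to the
normal forms of Section~\ref{sec:upper} remains to be determined. Our lower bounds
use one non-structural proposition, so they do not classify matrices with
$AP=\Lambda$. Finally, the relation between future LTL and $\PF$ is left open
in~\cite{PBC}. Proposition~\ref{prop:sides} shows that the first is contained in the
second under bounded branching, but it does not cover the matrix used there.

\appendix

\section{Omitted Proofs: Deciding the Three Cases}\label{app:dec}

The \emph{color} of an arc $(i,j)$ is the pair $(\lambda(i),\lambda(j))$.

\begin{lem}\label{lem:colors}
Let $\W$ consist of all finite, or of all infinite, OP words over $M$.
\begin{enumerate}
\item $\W$ has unbounded nesting iff, in some word of $\W$, an arc is strictly inside
another arc of the same color.
\item $\W$ has unbounded branching iff, in some word of $\W$, two disjoint arcs are
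strictly inside a third, and all three have the same color.
\end{enumerate}
\end{lem}
\begin{proof}
$[\Rightarrow]$ For (1), apply the pigeonhole principle. For (2), suppose that the
pattern never occurs. We show by induction that an arc of branching at least $s$,
together with the arcs strictly inside it, exhibits at least $s+1$ colors. This is
clear for $s=0$. For $s>0$, consider two disjoint arcs of branching at least $s-1$
strictly inside it. The color of the outer arc cannot occur at or strictly inside
both of them. So one of them provides $s$ further colors. Hence branching is less
than $|\Lambda|^2$.

$[\Leftarrow]$ The stack moves made on the body of an arc depend only on that body
and on the color of the arc. Replacing the body by that of another arc of the same
color therefore gives a word of $\W$, which keeps the edges outside the old body and
copies those of the new one. Repeatedly substitute the body of the outer arc for the
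body of the inner arc in (1), or of both inner arcs in (2). This yields arcs of
arbitrarily large nesting, or branching, respectively.
\end{proof}

Both patterns are expressed by FO sentences. Satisfiability of MSO sentences on the
finite, and on the infinite, OP words over a given matrix is decidable, by their
translation into operator precedence automata~\cite{LMPP}. Together with
Theorems~\ref{thm:main-sep} and~\ref{thm:main-fut}, this proves
Corollary~\ref{cor:tri}.

\end{document}
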